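\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
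\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\title{Flat Generalized Connections and Double Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the flat metric generalized connections with pure-type torsion on transitive Courant algebroids. Over a 1-connected complete Riemannian manifold, flatness makes the fibre product of two holonomy bundles into a Lie group, of which the base is a double coset space. This extends a theorem of Cavalcanti, Pedregal and Rubio from a three-parameter family of connections to all of them. For definite generalized metrics we list the Lie algebras that occur and identify the compact 1-connected bases. They form a class of biquotients containing $\Sbb^2\times\Sbb^3$ and the Gromoll--Meyer sphere.
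\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The flat objects of a geometry are its model spaces. In Riemannian geometry there is only Euclidean space. When skew-symmetric torsion is allowed, Cartan and Schouten showed that one must add the compact simple Lie groups and $\Sbb^7$ \cite{CaS,AF}, and the sphere drops out if the torsion is closed.

A metric $g$ and a closed 3-form $H$ on $M$ amount to a generalized metric on the exact Courant algebroid $\Tbb M=TM\oplus T^*M$. Such a metric has many generalized Levi-Civita connections. More generally, a metric generalized connection $D$ with pure-type torsion is given by two arbitrary tensors $B^\pm\in\Omega^1(M,\so(TM))$. By \cite[Sect.~2]{CPR}, its generalized curvatures $\Rcal^\pm_D$, in the sense of \cite{GF}, vanish exactly when
\begin{equation}\label{eq:classical}
R^\pm(X,Y)=(\nabla^\pm_YB^\pm)_X,
\end{equation}
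where $R^\pm$ is the curvature of the Bismut connection $\nabla^\pm=\nabla^g\pm\frac12H$.

Cavalcanti, Pedregal and Rubio \cite{CPR} studied flatness within their \emph{Bismut family}, where $B^\pm$ are constant multiples of $H$, and within its three-parameter analogue on transitive Courant algebroids. They proved that if a member of this family is flat, $H\neq0$, and $(M,g)$ is a 1-connected, complete and irreducible Riemannian manifold, then $M$ is a compact simple Lie group with a bi-invariant metric and a multiple of the Cartan 3-form. Cort\'es and Schiller \cite{CoS} later considered a stronger condition, the vanishing of the full generalized Riemann tensor of the canonical connection of \cite{CMMS}. In Riemannian and Lorentzian signature it forces $H=0$ and $g$ to be flat. Both results prescribe the connection.

In this paper the connection is arbitrary, and neither irreducibility nor $H\ne0$ is assumed. For $\Tbb M$ the answer is as follows.

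\begin{theorem*}
Let $(M,g)$ be a 1-connected complete Riemannian $n$-manifold and $H$ a closed 3-form. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\Tbb M$ admits a flat generalized Levi-Civita connection.
\item $\Tbb M$ admits a metric generalized connection $D$ with pure-type torsion and $\Rcal^+_D=0$.
\item $M=K_-\backslash G/K_+$, where $G$ is a connected Lie group with a bi-invariant metric $\kappa$ of signature $(n+k,k)$, the subgroups $K_\pm$ are closed, connected, isotropic and $k$-dimensional, the groups $\Ad(K_\pm)$ are relatively compact, and $K_+\times K_-$ acts freely and properly on $G$. The tensors $g$ and $H$ are the restrictions of $\kappa$ and $-\kappa([\cdot,\cdot],\cdot)$ to the orthogonal complements of the orbits.
\end{enumerate}
In {\upshape(c)} one can take for $K_\pm$ the holonomy groups of $\nabla^\pm$, and for $G$ the fibre product of their holonomy bundles.
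\end{theorem*}

\noindent The Lie groups of \cite{CPR} belong to the case $k=0$. For transitive Courant algebroids, Theorem~\ref{thm:structure} describes all flat connections in every signature, and Theorem~\ref{thm:complete} gives the global double coset when $g$ is Riemannian and complete. Two further results need the generalized metric to be definite, as it is in the theorem above: the sufficiency of $\Rcal^+_D=0$ (Proposition~\ref{prop:half}) and the explicit list of Lie algebras (Theorem~\ref{thm:definite}). The idea of the proof is that flatness produces two commuting families of sections in the pull-back of the Courant algebroid to the holonomy bundles. Each family forces the pairings in the other to be constant, and so both generate finite-dimensional Lie algebras.

\bigskip

Which compact manifolds appear? Let $C$ be a compact connected semisimple Lie group with a bi-invariant Riemannian metric $\kappa$, and let $L\subseteq C\times C$ be a closed connected subgroup with projections $j_\pm$. Suppose that the action $c\cdot l=j_-(l)^{-1}c\,j_+(l)$ is free modulo its kernel. We call $j_+^*\kappa-j_-^*\kappa$ the \emph{anomaly} of the biquotient $C\bq L$.

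\begin{theorem*}[Theorem \ref{thm:biquotient}]
A compact 1-connected manifold carries a transitive Courant algebroid with a definite generalized metric and a flat generalized Levi-Civita connection if and only if it is diffeomorphic to a biquotient with positive semidefinite anomaly. The algebroid can be taken exact if and only if the anomaly can be taken zero.
\end{theorem*}

Thus an exotic sphere is flat in this sense. There are also irreducible exact examples on $\Sbb^2\times\Sbb^3$, so the conclusion of \cite{CPR} fails outside the Bismut family. For $H=0$ we obtain exactly the products of a Euclidean space with Hamilton cigars (Corollary~\ref{cor:cigar}).

The spaces in (c) are known in physics as targets of null gauged Wess--Zumino--Witten models (see, e.g., \cite{FV}). They are instances of dressing cosets \cite{KS}, whose description by Courant algebroids we take from \cite{LM,SV}. Our contribution is to show that flatness characterizes them. The idea of lifting a generalized connection to a Courant algebroid over the frame bundle is due to Pol\'a\v{c}ek and Siegel \cite{PS} (see also \cite{HHO}), and the use of holonomy bundles is modeled on Ambrose and Singer \cite{AS}.

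Section~\ref{sect:models} constructs the flat models, and Section~\ref{sect:holonomy} shows that there are no others. Section~\ref{sect:definite} treats definite metrics, and Section~\ref{sect:biquotients} contains the topological consequences and the examples. An algebraic proof is deferred to Appendix~\ref{app}.

\bigskip
\noindent\textbf{Notation and conventions:} Manifolds are smooth and $M$ is connected, of dimension $n$. Courant algebroids are as in \cite{CPR}. A quadratic Lie algebra $\fg$ is one with a nondegenerate invariant symmetric form. It is \emph{Euclidean} if the form is positive definite, and $\ol\fg$ denotes $\fg$ with the opposite form. A subalgebra is \emph{compactly embedded} if its adjoint action generates a relatively compact group. Signatures list the positive directions first. Principal bundles carry right actions, and $x_P$ is the fundamental vector field of $x$ on $P$.

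\section{Flat connections on double cosets}\label{sect:models}

Let $E\to M$ be a Courant algebroid with anchor $\rho$. Besides the Jacobi identity and the invariance of the pairing, we use that $\rho$ preserves brackets, that $\rho\rho^*=0$, and that
\begin{equation}\label{eq:leibniz}
[a,b]+[b,a]=\rho^*d\ip ab,\qquad [a,fb]=f[a,b]+(\rho(a)f)b,\qquad[\rho^*df,a]=0.
\end{equation}

\begin{definition}
A \textbf{generalized metric} is an orthogonal splitting $E=V_+\oplus V_-$. It is \textbf{admissible} if $\rho:V_+\to TM$ is an isomorphism. It is \textbf{definite} if, in addition, the pairing is positive definite on $V_+$ and negative definite on $V_-$.
\end{definition}

An admissible metric transfers the pairing of $V_+$ to a pseudo-Riemannian metric $g$ on $M$. With $\rho_\pm=\rho|_{V_\pm}$ we have $\rho_+\rho_+^*=-\rho_-\rho_-^*=g^{-1}$, so $\rho_-$ is surjective. If $E$ is exact, a vector $X$ has unique lifts $X^\pm\in V_\pm$, and $H(X,Y,Z)=2\ip{[\sigma X,\sigma Y]}{\sigma Z}$ for $\sigma X=\frac12(X^++X^-)$.

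\begin{definition}
A \textbf{generalized connection} is an operator $D:\Gamma(E)\to\Gamma(E^*\otimes E)$ that preserves the pairing and satisfies $D_a(fb)=fD_ab+(\rho(a)f)b$. Its \textbf{torsion} is the 3-form
\[
\Tcal(a,b,c)=\ip{D_ab-D_ba-[a,b]}{c}+\ip{D_ca}{b}.
\]
We call $D$ \textbf{pure} if it is metric with pure-type torsion, that is, if it preserves $V_\pm$ and $\Tcal$ lies in $\wedge^3V_+^*\oplus\wedge^3V_-^*$. It is \textbf{Levi-Civita} if moreover $\Tcal=0$. A pure connection is \textbf{flat} if
\[
\Rcal(a,c):=D_aD_c-D_cD_a-D_{[a,c]}=0\qquad\text{for }a\in\Gamma(V_+),\ c\in\Gamma(V_-).
\]
\end{definition}

Up to sign, $\Rcal^\pm_D$ is the restriction of $\Rcal(a,c)$ to $V_\pm$. By \cite[Lem.~3.2]{GF}, a connection preserving $V_\pm$ is pure if and only if
\begin{equation}\label{eq:pure}
[a,c]=D_ac-D_ca\qquad\text{for }a\in\Gamma(V_+),\ c\in\Gamma(V_-).
\end{equation}
Some condition on the torsion is necessary for a classification, since declaring any orthonormal frames of $V_\pm$ parallel gives a metric connection with $\Rcal=0$.

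The models come from the following data.

\begin{definition}\label{def:dcs}
A \textbf{double coset structure} on $M$ consists of
\begin{enumerate}[label=(\alph*)]
\item quadratic Lie algebras $\fd_\pm$, isotropic subalgebras $\fk_\pm\subseteq\fd_\pm$, and connected Lie groups $K_\pm$ integrating $\fk_\pm$ and its adjoint action on $\fd_\pm$;
\item a principal bundle $\pi:Q\to M$ with group $K=K_+\times K_-$;
\item a homomorphism $\rho:\fd=\fd_+\oplus\fd_-\to\mathfrak X(Q)$ with $\rho\rho^*=0$ and $\rho(x)=x_Q$ for $x\in\fk=\fk_+\oplus\fk_-$, such that each of $\rho(\fd_+)$ and $\rho(\fd_-)$ spans $TQ$.
\end{enumerate}
We put $\fa_\pm=\fk_\pm^\perp\subseteq\fd_\pm$ and $W_\pm=\fa_\pm/\fk_\pm$, and write $\ul u$ for the class of $u\in\fa_\pm$. The structure is \textbf{effective} if $K_\pm$ acts faithfully on $W_\pm$.
\end{definition}

Since $\ip{x}{[u,u']}=\ip{x\ul u}{\ul u'}$ for $x\in\fk_\pm$ and $u,u'\in\fa_\pm$, we have
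\begin{equation}\label{eq:generate}
\fd_\pm=\fa_\pm+[\fa_\pm,\fa_\pm]\qquad\text{if $\fk_\pm$ acts faithfully on $W_\pm$.}
\end{equation}

By \cite{LM}, the condition $\rho\rho^*=0$ makes $Q\times\fd$ a Courant algebroid. The bracket of two functions $u,v:Q\to\fd$ is
\begin{equation}\label{eq:action}
[u,v]=[u,v]_\fd+\rho(u)v-\rho(v)u+\rho^*\ip{du}{v}.
\end{equation}
The $K$-equivariant functions $Q\to\fa_+\oplus\fa_-$ are closed under this bracket, and those with values in $\fk$ form an ideal. The quotient makes
\[
E=V_+\oplus V_-,\qquad V_\pm=Q\times_KW_\pm,
\]
a Courant algebroid over $M$ with a generalized metric (cf.~\cite{SV}), which we call the \textbf{reduction}. It is transitive: for $0\ne\mu\in T^*M$ the element $\rho^*\pi^*\mu$ is nonzero and has zero anchor, so it is not in $\fk$. Sections of $E$ will be regarded as equivariant functions $Q\to W_+\oplus W_-$.

We now imitate Wang's description of invariant connections \cite{Wa}.

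\begin{definition}
A \textbf{Wang map} is a pair $\Lambda=\Lambda_+\oplus\Lambda_-$ of $K_\pm$-equivariant linear maps $\Lambda_\pm:\fa_\pm\to\so(W_\pm)$ extending the representations of $\fk_\pm$ on $W_\pm$.
\end{definition}

If $K$ acts on $\fd$ through a relatively compact group, a Wang map exists: let $\Lambda_\pm$ vanish on an invariant complement of $\fk_\pm$.

\begin{proposition}\label{prop:wang}
For a Wang map $\Lambda$, the formula
\begin{equation}\label{eq:DLambda}
D^\Lambda_{\ul u}\,b=\rho(u)b+\Lambda(u)b,
\end{equation}
where $u:Q\to\fa_+\oplus\fa_-$ is equivariant and $b\in\Gamma(E)$, defines a flat pure connection on the reduction. If $\Tcal$ is its torsion, then $D^\Lambda-\frac13\Tcal$ is a flat Levi-Civita connection.
\end{proposition}

\begin{proof}
By equivariance of $b$, the right-hand side vanishes when $u$ takes values in $\fk$. So $D^\Lambda$ is a well-defined connection preserving $V_\pm$. Let $u$ and $w$ take values in $\fa_+$ and $\fa_-$, respectively. Then \eqref{eq:action} becomes
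\begin{equation}\label{eq:mixed}
[u,w]=\rho(u)w-\rho(w)u,
\end{equation}
which gives \eqref{eq:pure}. The operators $\delta_u=\rho(u)+\Lambda(u)$ and $\delta_w$ commute when $u$ and $w$ are constant. Hence in general $[\delta_u,\delta_w]=\delta_{\rho(u)w-\rho(w)u}$, and $D^\Lambda$ is flat by \eqref{eq:mixed}.

When \eqref{eq:action} and \eqref{eq:DLambda} are substituted in the torsion, all derivatives cancel:
\[
\Tcal(\ul u,\ul v,\ul w)=\sum_{\mathrm{cyclic}}\ip{\Lambda(u)\ul v}{\ul w}-\ip{[u,v]_\fd}{w}.
\]
So $\Tcal$ is a constant, $K$-invariant element of $\wedge^3W_+^*\oplus\wedge^3W_-^*$. Thus $\Lambda-\frac13\Tcal$ is again a Wang map, and its torsion is zero.
\end{proof}

\begin{definition}
A double coset structure is \textbf{of group type} if $Q$ is a connected Lie group $G$, the $K_\pm$ are closed subgroups acting by $q\cdot(k_+,k_-)=k_-^{-1}qk_+$, and
\begin{equation}\label{eq:grouptype}
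\rho(u,w)=(p_+u)^L-(p_-w)^R
\end{equation}
for surjective homomorphisms $p_\pm:\fd_\pm\to\fg$. The superscripts denote left- and right-invariant vector fields.
\end{definition}

In this case $M=K_-\backslash G/K_+$, and $\rho\rho^*=0$ reads $p_+p_+^*+p_-p_-^*=0$.

\begin{lemma}\label{lem:models}
Consider a structure of group type.
\begin{enumerate}
\item If $W_+$ is positive definite of dimension $n$ and $W_-$ is negative definite, the reduction is admissible.
\item If the reduction is admissible and $g$ is Riemannian, then $g$ is complete.
\item If the reduction is admissible, $\fd_+=(\fg,\kappa)$, $\fd_-=\ol\fg$ and $p_\pm=\mathrm{id}$, then $E$ is exact. The orthogonal complement $\mathcal H$ of the orbits is transverse to them, and $g$ and $H$ are the restrictions to $\mathcal H$ of $\kappa$ and $-\kappa([\cdot,\cdot],\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the isotropic bundle $\rho^*T^*M$ meets $V_-$ trivially. So $\rho_+^*$ is injective, and $\rho_+$ is an isomorphism.

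For (ii), let $\fm$ be a complement of $\fk_+$ in $\fa_+$. Then $\rho(\fm)$ is a left-invariant distribution complementary to the fibres. A lift tangent to it of a unit speed curve $[0,T)\to M$, with $T<\infty$, has bounded speed for a left-invariant Riemannian metric on $G$. The lift therefore exists on $[0,T)$ and converges at $T$, and so the curve converges too.

In (iii), $E$ is transitive of rank $2n$, hence exact. The algebroid $G\times\fd$ is also exact, and the generalized metric $\fd_+\oplus\fd_-$ induces $\kappa$ on $G$. Its connection $\nabla^+_XY=\rho([X^-,Y^+]_+)$ makes left-invariant fields parallel, so its 3-form, the torsion of $\nabla^+$, is $-\kappa([\cdot,\cdot],\cdot)$. The lifts of $v\in T_qG$ are $v^+=(q^{-1}v,0)$ and $v^-=(0,-vq^{-1})$, so $v\in\mathcal H$ if and only if $v^\pm\in\fa_\pm$. For $v=\kappa^{-1}\pi^*\mu$, the lift $v^+$ represents $\rho_+^*\mu$, whence $\pi_*v=g^{-1}\mu$. Thus $\pi_*:\mathcal H\to TM$ is an isometry. If $\tilde X$ is the lift of $X$ to $\mathcal H$, then $\tilde X^\pm$ represent $X^\pm$, and the formula for $H$ follows.
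\end{proof}

\section{The holonomy bundles}\label{sect:holonomy}

Let $E=V_+\oplus V_-$ be admissible, of any signature. Fix model fibres $W_\pm$, and let $P_\pm$ be the bundle of isometries from $W_\pm$ to the fibres of $V_\pm$. For $c\in\Gamma(V_\mp)$, the derivation $[c,\cdot]_\pm$ of $V_\pm$ is tensorial in $c$ and defines an invariant vector field $h_\pm(c)$ on $P_\pm$.

The orbits of the flows of these fields are immersed submanifolds \cite{Su}. Since $\rho_\mp$ is surjective, the fields include the horizontal lifts for an ordinary connection. So, as in the classical reduction theorem (cf.~\cite{Fe}), the orbits are principal subbundles, and they are the leaves of a foliation, permuted transitively by $O(W_\pm)$.

\begin{definition}
A \textbf{holonomy bundle} is such an orbit $Q_\pm\subseteq P_\pm$. Its structure group is the \textbf{holonomy group}.
\end{definition}

For $E$ exact these are the holonomy bundles and groups of $\nabla^\pm$.

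\begin{lemma}\label{lem:holmodel}
Suppose that a double coset structure has admissible reduction, and that both $\fk_\pm$ act faithfully on $W_\pm$. Then the images of the natural maps $Q\to P_\pm$ are holonomy bundles.
\end{lemma}

\begin{proof}
Let $w:Q\to\fa_-$ be equivariant. By \eqref{eq:mixed}, the map $Q\to P_+$ sends $\rho(w)$ to $h_+(\ul w)$. So its image is a union of leaves, and it maps integral curves of $\rho(\fa_-)$ into leaves. By \eqref{eq:generate} and Chow's theorem, such curves connect any two points of $Q$. The argument for $P_-$ is the same.
\end{proof}

We now assume that $M$ is 1-connected and that $D$ is a flat pure connection, and we construct a double coset structure. Choose holonomy bundles $Q_\pm$. Their groups $K_\pm$ are connected because $M$ is 1-connected. Put
\[
K=K_+\times K_-,\qquad Q=Q_+\times_MQ_-\ \subseteq\ P=P_+\times_MP_-.
\]
Each $D_a$ defines an invariant vector field $h(a)$ on $P$, tensorial in $a$. By \eqref{eq:pure}, $h(c)$ projects to $h_\pm(c)$ for $c\in\Gamma(V_\mp)$. Flatness says that $[h(a),h(c)]=h([a,c])$ for $a\in\Gamma(V_+)$ and $c\in\Gamma(V_-)$. For $u=(\ul u,x)\in W_\pm\oplus\so(W_\pm)$, define a vector field on $P$ by
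\[
X_u(p)=h(p\ul u)_p+x_P(p).
\]

\begin{lemma}\label{lem:commute}
If $u\in W_+\oplus\so(W_+)$ and $w\in W_-\oplus\so(W_-)$, then $[X_u,X_w]=0$.
\end{lemma}

\begin{proof}
In local frames of $V_+$ and $V_-$, write $p\ul u=\sum f_i(p)e_i$ and $p\ul w=\sum f'_j(p)e'_j$. These tautological sections are parallel along horizontal lifts, so for every section $b$,
\begin{equation}\label{eq:taut}
\sum(h(b)f_i)e_i=-\sum f_iD_be_i,\qquad\sum(h(b)f'_j)e'_j=-\sum f'_jD_be'_j.
\end{equation}
Moreover $f_i$ is $O(W_-)$-invariant and $f'_j$ is $O(W_+)$-invariant. With \eqref{eq:pure} this gives
\begin{equation}\label{eq:key}
\sum f_if'_j[e_i,e'_j]+\sum(X_uf'_j)e'_j-\sum(X_wf_i)e_i=0.
\end{equation}
Fundamental fields commute with every $h(b)$, and $\so(W_+)$ commutes with $\so(W_-)$. Hence, by flatness, $[X_u,X_w]$ is the image under $h$ of the left-hand side of \eqref{eq:key}.
\end{proof}

The connection $D$ need not preserve $Q$. The next lemma shows that a constant correction repairs this. Let $\fa_\pm$ be the $K_\pm$-module of those $u\in W_\pm\oplus\so(W_\pm)$ for which $X_u$ is tangent to $Q$ at every point of $Q$.

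\begin{lemma}\label{lem:tangent}
The map $u\mapsto\ul u$ gives an exact sequence $0\to\fk_\pm\to\fa_\pm\to W_\pm\to0$. For either sign, the flows of the $C^\infty(Q)$-linear combinations of the fields $X_u$, $u\in\fa_\pm$, connect any two points of $Q$.
\end{lemma}

\begin{proof}
Take $u=(\ul u,x)\in W_+\oplus\so(W_+)$ and $q\in Q$. The projection of $X_u(q)$ to $P_-$ is $h_-(q\ul u)$, which is tangent to $Q_-$. Given $\ul u$, the projection to $P_+$ is tangent to $Q_+$ for $x$ in exactly one coset of $\fk_+$. We must see that this coset does not depend on $q$.

Let $\mathcal F$ be the pull-back to $P$ of the holonomy foliation of $P_+$. Let $Y$ be a $C^\infty(P)$-linear combination of fields $X_w$ with $w\in W_-\oplus\so(W_-)$. Then $Y$ is tangent to $\mathcal F$, and so is $[Y,X_u]$ by Lemma~\ref{lem:commute}. Hence the flow of $Y$ preserves the set where $X_u$ is tangent to $\mathcal F$. These flows connect any two points of $Q$ inside $P$. Indeed, the fields $h(c)$, $c\in\Gamma(V_-)$, reach any prescribed point of $Q_+$, and $\so(W_-)$ then adjusts the second frame, because the components of $P_-$ have connected fibres. This proves exactness for $\fa_+$, and $\fa_-$ is treated in the same way.

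Given $c\in\Gamma(V_-)$, choose an equivariant function $w:Q\to\fa_-$ with $q\ul{w}(q)=c$. Then $q\mapsto X_{w(q)}(q)$ is an invariant lift of $h_+(c)$ from $Q_+$ to $Q$. The flows of these lifts and of $\fk_-$ connect any two points of $Q$. The other sign is symmetric.
\end{proof}

We recall the pull-back $\pi^!E$ along $\pi:Q\to M$ from \cite{LM}. Let
\[
A=\{(a,v)\in\pi^*E\oplus TQ:\rho a=\pi_*v\}.
\]
Then $\pi^!E$ is the quotient of $A\oplus T^*Q$ that identifies $(\rho^*\mu,0)\in A$ with $\pi^*\mu$, for $\mu\in T^*M$. It is a transitive Courant algebroid over $Q$, with anchor $(a,v,\alpha)\mapsto v$ and pairing $\ip a{a'}+\alpha(v')+\alpha'(v)$. Its bracket is determined by \eqref{eq:leibniz} and by
\[
[(a,v),(a',v')]=([a,a'],[v,v'])
\]
on projectable sections of $A$, meaning those with $a,a'\in\Gamma(E)$. The orthogonal complement $A^\perp$ consists of the pairs $(0,v)$ with $v$ vertical.

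For $u\in\fa_\pm$ put $s_u(q)=(q\ul u,X_u(q))$. By Lemma~\ref{lem:tangent}, these sections trivialize $A$, and those with $u\in\fk$ trivialize $A^\perp$. The group $K$ acts on $\pi^!E$ by automorphisms, with $k\cdot s_u=s_{ku}$, and the derivative of this action is $x\mapsto[s_x,\cdot]$.

\begin{proposition}\label{prop:main}
Let $\fd_\pm\subseteq\Gamma(\pi^!E)$ be the real span of the sections $s_u$, $u\in\fa_\pm$, and their iterated brackets. Then $(\fd_\pm,K_\pm,Q)$ is an effective double coset structure whose reduction is $(E,V_\pm)$. Moreover $\Lambda(\ul u,x)=x$ is a Wang map, and $D=D^\Lambda$.
\end{proposition}

\begin{proof}
Say that two sections $s,t$ \emph{commute} if $\ip st=0$ and $[s,t]=0$. By \eqref{eq:leibniz} this relation is symmetric. If $s$ and $s'$ commute with $t$, then so does $[s,s']$. Indeed, $[t,[s,s']]=0$ by the Jacobi identity, and $\ip t{[s,s']}=\rho(s)\ip t{s'}-\ip{[s,t]}{s'}=0$.

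Let $u\in\fa_+$ and $w\in\fa_-$. Locally $s_u$ and $s_w$ are $C^\infty(Q)$-linear combinations of projectable sections with $E$-components in $V_+$ and $V_-$, respectively. The sections in the first combination are orthogonal to those in the second. Hence, by \eqref{eq:leibniz}, $[s_u,s_w]$ is a section of $A$ whose $E$-component is the left-hand side of \eqref{eq:key}. Its anchor is $[X_u,X_w]=0$. Thus $s_u$ and $s_w$ commute, and it follows that all of $\fd_+$ commutes with all of $\fd_-$.

For $s,s'\in\fd_+$ and $w\in\fa_-$ we now have
\[
X_w\ip s{s'}=\ip{[s_w,s]}{s'}+\ip s{[s_w,s']}=0.
\]
By Lemma~\ref{lem:tangent}, $\ip s{s'}$ is constant. The same holds in $\fd_-$. So all pairings in $\fd=\fd_++\fd_-$ are constant, and $\fd$ is a Lie algebra with an invariant form.

Next, $\fd$ spans each fibre of $\pi^!E$. A vector at $q$ that is orthogonal to $\fd$ lies in $A^\perp$, so it equals $s_x(q)$ for some $x\in\fk$. For $u,u'$ both in $\fa_+$ or both in $\fa_-$,
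\[
0=\ip{s_x}{[s_u,s_{u'}]}=\ip{[s_x,s_u]}{s_{u'}}=\ip{x\ul u}{\ul u'},
\]
and hence $x=0$. An element of $\fd$ that vanishes at one point is orthogonal to $\fd$ everywhere, so it is zero. The same is true of an element of $\fd_+\cap\fd_-$. Therefore
\[
\pi^!E=Q\times(\fd_+\oplus\fd_-).
\]
In particular the $\fd_\pm$ are finite-dimensional quadratic Lie algebras, $\rho\rho^*=0$, and the bracket is \eqref{eq:action}.

Since $\pi^!E$ is transitive, $\fd$ acts transitively on $Q$. The distribution spanned by $\rho(\fd_\pm)$ is involutive and $\fd$-invariant, so it has constant rank. By Lemma~\ref{lem:tangent} it has a single leaf, and so it is $TQ$.

Finally, $Q\times\fk^\perp=A$ and $A/A^\perp=\pi^*E$, so the reduction is $E$, and our two uses of $\fa_\pm$ and $W_\pm$ agree. A section $b$, regarded as an equivariant function on $P$, satisfies $h(p\ul u)b=X_ub-x_Pb=X_ub+xb$. This is \eqref{eq:DLambda}.
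\end{proof}

We can now classify all flat connections.

\begin{theorem}\label{thm:structure}
Let $E$ be a transitive Courant algebroid over a 1-connected manifold, with an admissible generalized metric of any signature. The following are equivalent.
\begin{enumerate}
\item $E$ admits a flat pure connection.
\item $E$ admits a flat Levi-Civita connection.
\item $(E,V_\pm)$ is the reduction of a double coset structure that has a Wang map.
\end{enumerate}
The structure in {\upshape(iii)} can be taken effective. It is then unique up to isomorphism, the $K_\pm$ are the holonomy groups, $Q=Q_+\times_MQ_-$, and $\Lambda\mapsto D^\Lambda$ is a bijection from Wang maps to flat pure connections.
\end{theorem}

\begin{proof}
The equivalences, and the existence of an effective structure, follow from Propositions~\ref{prop:wang} and~\ref{prop:main}.

Take any effective structure with a Wang map $\Lambda$. Lemma~\ref{lem:holmodel} identifies $Q$ with $Q_+\times_MQ_-$. By \eqref{eq:pure}, every pure connection is $D^\Lambda+S^++S^-$ with $S^\pm\in\Gamma(V_\pm^*\otimes\so(V_\pm))$, and its curvature is
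\[
\Rcal(a,c)=-(D^\Lambda_cS^+)_a+(D^\Lambda_aS^-)_c.
\]
The two terms act on different summands. They vanish if and only if $S^\pm$ is constant on $Q_\pm$, in which case it is $K_\pm$-invariant. This proves the bijection.

For uniqueness, \eqref{eq:DLambda} shows that $\rho(u)$ is the field $X_{(\ul u,\Lambda u)}$ of $D^\Lambda$, for $u\in\fa_\pm$. The map
\[
\pi^!E\to Q\times\fd,\qquad (q\ul u,\rho(u),\alpha)\mapsto u+\rho^*\alpha,
\]
is an isometry preserving the anchor. It preserves the brackets of invariant sections of $A$, hence all brackets, by \eqref{eq:leibniz}. It sends $s_{(\ul u,\Lambda u)}$ to the constant section $u$. By \eqref{eq:generate}, the structure is thus the one built from $D^\Lambda$ in Proposition~\ref{prop:main}. As $D^\Lambda$ runs over all flat pure connections, any two effective structures with Wang maps are isomorphic.
\end{proof}

The proof has the following consequence, which extends the description of left-invariant flat connections on Lie groups in \cite[Sect.~4]{CPR}.

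\begin{corollary}
Under the conditions of Theorem~\ref{thm:structure}, the flat Levi-Civita connections form an affine space modeled on $\Sigma_+^{K_+}\oplus\Sigma_-^{K_-}$, where $\Sigma_\pm$ is the kernel of the skew-symmetrization $W_\pm^*\otimes\wedge^2W_\pm^*\to\wedge^3W_\pm^*$.
\end{corollary}

\begin{remark*}
Theorem~\ref{thm:structure} makes the local classification algebraic. A vector field commuting with a transitive Lie algebra vanishes everywhere or nowhere. So $\rho(\fd_\pm)$ are commuting simply transitive algebras, and locally $\rho$ has the form \eqref{eq:grouptype}. The germ of $(E,V_\pm,D)$ is therefore determined by $(\fg,\fd_\pm,p_\pm,\fk_\pm,\Lambda)$. Conversely, take such data with $p_+p_+^*+p_-p_-^*=0$ and $\fk_+\oplus\fk_-\to\fg$ injective. Let $K$ be 1-connected, and let $S\subseteq G$ be a small transversal to the orbits at the identity. Pulling back \eqref{eq:grouptype} along the local diffeomorphism $S\times K\to G$ gives a double coset structure on $S$.
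\end{remark*}

Completeness makes the group global.

\begin{theorem}\label{thm:complete}
Let $E$ be a transitive Courant algebroid over a 1-connected manifold, with an admissible generalized metric for which $g$ is Riemannian. Then $g$ is complete and $E$ admits a flat pure connection if and only if $(E,V_\pm)$ is the reduction of a structure of group type that has a Wang map. In that case the effective structure is of group type, so that
\[
G=Q_+\times_MQ_-\qquad\text{and}\qquad M=K_-\backslash G/K_+.
\]
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:wang} together with Lemma~\ref{lem:models}(ii). For the other, take the structure of Proposition~\ref{prop:main}. As $W_+$ is Euclidean, $K_+$ preserves an inner product on $\fa_+\subseteq W_+\oplus\so(W_+)$, so $\fk_+$ has an invariant complement $\fm$ in $\fa_+$. Then $\rho(\fm)$ is a principal connection on $Q$.

For $u\in\fm$, an integral curve of $\rho(u)$ on $[0,T)$, with $T<\infty$, projects to a curve of constant speed, which converges in $M$. In a trivialization near the limit, its $K$-component has bounded speed for a right-invariant metric, so it converges too. Thus $\rho(u)$ is complete. So are the fields of $\fk_+$, and $\fm+\fk_+$ generates $\fd_+$.

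By a theorem of Palais \cite[Ch.~IV]{Pa}, a finite-dimensional Lie algebra generated by complete vector fields integrates to an action of its 1-connected Lie group. Let $\tilde G$ be this group for $\rho(\fd_+)$. By the remark above, $Q=\Gamma\backslash\tilde G$ with $\Gamma$ discrete, and $\rho(\fd_+)$ lifts to the left-invariant fields. The commuting transitive algebra $\rho(\fd_-)$ then lifts to the algebra of all right-invariant fields. These are $\Gamma$-invariant, so $\Gamma$ is central, and $Q$ is a Lie group $G$ on which \eqref{eq:grouptype} holds. The connected groups $K_+$ and $K_-$ act by right and left translations. They act freely and properly, so they embed as closed subgroups.
\end{proof}

\section{Definite generalized metrics}\label{sect:definite}

For definite metrics, half of the curvature already decides whether a flat connection exists.

\begin{proposition}\label{prop:half}
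Let the generalized metric be definite and $(M,g)$ be 1-connected and complete. If $E$ admits a pure connection $D$ with $\Rcal_D^+=0$, then it admits a flat pure connection.
\end{proposition}

\begin{proof}
We repeat part of Section~\ref{sect:holonomy} on $P_+$ alone, with $h$ the lift defined by $D|_{V_+}$. For $u\in W_+\oplus\so(W_+)$ and $c\in\Gamma(V_-)$, the hypothesis, \eqref{eq:pure} and \eqref{eq:taut} give $[X_u,h(c)]=\sum f_i\,h(D_{e_i}c)$. This is tangent to the holonomy foliation. So the argument of Lemma~\ref{lem:tangent} gives the extension $\fa_+$ of $W_+$ by $\fk_+$, and sections $s_u$ of the pull-back $\pi^!E$ over $Q_+$. The sections $\hat c=(c,h(c))$ span a negative definite subbundle $\hat V\cong\pi^*V_-$, and the same computation gives
\begin{equation}\label{eq:half}
[s_u,\hat c]=\sum f_i\,\widehat{D_{e_i}c}.
\end{equation}

Let $\fd_+$ be the space of sections $s$ of $\hat V^\perp$ for which $[s,\cdot]$ preserves $\Gamma(\hat V)$. It contains the $s_u$ and is closed under the bracket. Its pairings are killed by all $h(c)$, so they are constant. As in Proposition~\ref{prop:main}, we get $\hat V^\perp=Q_+\times\fd_+$ and $\fd_+=\fa_++[\fa_+,\fa_+]$. As in Theorem~\ref{thm:complete}, the fields $\rho(\fd_+)$ are complete. Hence the 1-connected Lie group of $\fd_+$ acts on $\hat V\to Q_+$ by isometries compatible with the anchor. It is transitive on $Q_+$, since $\rho(\fa_+)$ spans $TQ_+$.

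The fields $h(c)$ and their iterated brackets span an invariant, hence regular, involutive distribution. It has one leaf, so it is $TQ_+$. By Chow's theorem, the invariant sub-Riemannian distance $d$ defined by $\rho:\hat V\to TQ_+$ induces the topology of $Q_+$.

Let $S$ be the stabilizer of a point $q$. We claim that $\Ad(S)$ is bounded. Let $\Omega$ be a compact ball about $q$. For $v\in\rho(\fd_+)$ with flow $\phi^v_t$, put
\[
\delta(v)=\max\{d(p,\phi^v_t(p)):p\in\Omega,\ 0\le t\le1\}.
\]
This function is continuous, $S$-invariant and nondecreasing along rays. It is positive for $v\neq0$, because $v$ is analytic. A small sublevel set of $\delta$ is therefore a bounded invariant neighbourhood of $0$. So $\Ad(S)$ is bounded on $\fd_+/\fn$, where $\fn$ is the ideal of elements with zero anchor.

The claim follows once we know that $\fn$ is definite, since then $\fd_+=\fn\oplus\fn^\perp$. The pairing of $\pi^!E$ has $\dim Q_+$ positive directions. So $\ker\rho=(\rho^*T^*Q_+)^\perp$ is negative semidefinite, and its null vectors are those of $\rho^*T^*Q_+$. Let $s=\rho^*\alpha\in\fn$ be null. Then $\alpha(h(c))=0$. Also $[\hat c,s]=\rho^*\mathcal L_{h(c)}\alpha$ is a null section of $\hat V$, so it vanishes. Thus $\alpha$ kills all iterated brackets of the fields $h(c)$, and $s=0$.

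By the claim, $Q_+$ is a reductive homogeneous space. So $\hat V$ has an invariant metric connection $\nabla$:
\[
[s,\nabla_Yt]=\nabla_{[\rho s,Y]}t+\nabla_Y[s,t]\qquad\text{for }s\in\fd_+,\ t\in\Gamma(\hat V).
\]
Take $Y=h(c)$ and $t=\hat c'$. The case $s\in\fk_+$ shows that $\nabla_{h(c)}\hat c'=\widehat{D'_cc'}$ for a section $D'_cc'$ of $V_-$. Let the other three components of $D'$ be those of $D$. Then $D'$ is pure and $\Rcal^+_{D'}=0$. The case $s=s_u$, with \eqref{eq:half} and \eqref{eq:taut}, gives
\[
D_aD'_cc'=D'_{D_ac}c'+D'_cD_ac'-D_{D_ca}c'\qquad\text{for }a\in\Gamma(V_+).
\]
By \eqref{eq:pure}, this says that $\Rcal^-_{D'}=0$.
\end{proof}

We turn to the groups that occur. Their Lie algebras are built from three kinds of blocks, each with a distinguished splitting $\fu\oplus\fq$.

\begin{definition}
A quadratic Lie algebra is \textbf{elementary} if it is one of the following.
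\begin{enumerate}[label=(E\arabic*)]
\item A compact Lie algebra $\fu$, with any nondegenerate invariant form. Here $\fq=0$.
\item A noncompact simple Lie algebra with Cartan decomposition $\fu\oplus\fq$, whose form is negative definite on $\fu$.
\item An oscillator algebra $\fh\oplus V\oplus\fh^*$. Here $\fh$ is a compact Lie algebra and $V$ is a Euclidean $\fh$-module without nonzero invariant vectors. The nonzero brackets are the action of $\fh$ on the three summands and $[v,v']\in\fh^*$, given by $[v,v'](x)=\ip{xv}{v'}$. The quadratic form is $\beta(x,x)+|v|^2+2\alpha(x)$, where $\beta$ is an invariant form on $\fh$ that is negative definite on $[\fh,\fh]$. We put $\fu=\fh\oplus(\fh^*)^\fh$ and $\fq=V\oplus[\fh,\fh^*]$.
\end{enumerate}
For an orthogonal sum of elementary algebras, $\fu$ and $\fq$ are the sums of those of the summands.
\end{definition}

The next result is proved in Appendix~\ref{app}.

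\begin{proposition}\label{prop:algebra}
Let $\fg$ be a quadratic Lie algebra.
\begin{enumerate}
\item If a maximal compactly embedded subalgebra has positive definite orthogonal complement, then $\fg$ is an orthogonal sum of elementary algebras, and that subalgebra is $\fu$.
\item For any such sum, $\fu$ is compactly embedded and $\fu^\perp$ is positive definite. If $G$ is connected with Lie algebra $\fg$, and $U$ is the connected subgroup of $\fu$, then $(u,y)\mapsto u\exp y$ is a diffeomorphism $U\times\fq\to G$.
\end{enumerate}
\end{proposition}

As $\fu$ is compact and nondegenerate, it splits as $\fu=\fc\oplus\ol\fl$ with $\fc$ and $\fl$ Euclidean.

\begin{theorem}\label{thm:definite}
Let $E$ be a transitive Courant algebroid with a definite generalized metric and a flat pure connection, and let $(M,g)$ be 1-connected and complete. Then its effective structure is of group type and has the following form.
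\begin{enumerate}
\item $\fg$ has an invariant form $\kappa$ for which it is an orthogonal sum of elementary algebras.
\item $\fd_+=\fg\oplus\ol\fn_+$ and $\fd_-=\ol\fg\oplus\ol\fn_-$ for Euclidean Lie algebras $\fn_\pm$, and $p_\pm$ are the projections.
\item $\fk_+$ and $\fk_-$ are the graphs of isometric homomorphisms
\[
\iota_+:\fl\oplus\fn_+\to\fc,\qquad\iota_-:\fl\to\fc\oplus\fn_-.
\]
\end{enumerate}
Conversely, every structure of group type of this form has a definite reduction, with $g$ complete and a flat Levi-Civita connection. The reduction is exact if and only if $\fn_\pm=0$. Moreover $M=U\times_K\fq$ is a vector bundle over $K_-\backslash U/K_+$.
\end{theorem}

\begin{proof}
The structure is of group type by Theorem~\ref{thm:complete}. Put $k_\pm=\dim K_\pm$. Let the form $p_+p_+^*=-p_-p_-^*$ on $\fg^*$ have $r$ positive, $s$ negative and $z$ null directions. The maps $p_\pm^*:\fg^*\to\fd_\pm$ are injective, and $\fd_+$ and $\fd_-$ have $n+k_+$ and $k_-$ positive directions, respectively. Hence
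\[
r+z\le n+k_+,\qquad s+z\le k_-,\qquad r+s+z=\dim G=n+k_++k_-.
\]
So $z=0$, $r=n+k_+$ and $s=k_-$. Let $\kappa$ be the inverse form. The ideals $(\ker p_\pm)^\perp=p_\pm^*\fg^*$ are then nondegenerate and isometric to $(\fg,\pm\kappa)$, and they have as many positive directions as $\fd_\pm$. This proves (ii).

Both $K_\pm$ preserve inner products on $\fa_\pm$. By \eqref{eq:generate}, the subalgebras $p_\pm\fk_\pm$ are compactly embedded. Maximal compactly embedded subalgebras are conjugate under inner automorphisms \cite[Ch.~14]{HN}, and a left translation of $G$ conjugates $p_-$ without changing $p_+$. We may thus assume that both $p_\pm\fk_\pm$ lie in the same maximal one, $\fu$. Then
\[
\fu^\perp\subseteq(p_+\fk_++p_-\fk_-)^\perp=\kappa^{-1}\pi^*T^*_{\pi(e)}M,
\]
and on the right-hand side $\kappa$ corresponds to $\rho_+\rho_+^*=g^{-1}$. So $\fu^\perp$ is positive definite, and (i) follows from Proposition~\ref{prop:algebra}.

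It also follows that $\dim\fl=k_-$, while $\dim\fn_+=k_+-k_-$. Now $\fk_+\subseteq\fc\oplus\ol\fl\oplus\ol\fn_+$ is isotropic and has the dimension of the negative part. Likewise $\fk_-\subseteq\ol\fc\oplus\fl\oplus\ol\fn_-$ is isotropic and has the dimension of the positive part. So they are graphs as in (iii).

Conversely, given (i)--(iii), $W_+$ is positive definite of dimension $n$, and $W_-$ is negative definite of dimension $n+\dim\fn_++\dim\fn_-$. This gives the criterion for exactness. The group $K$ acts on $\fd$ through a relatively compact group, so Lemma~\ref{lem:models} and Proposition~\ref{prop:wang} apply. The last claim follows from $k_-^{-1}u\exp(y)k_+=k_-^{-1}uk_+\exp(\Ad_{k_+}^{-1}y)$.
\end{proof}

The last formula also shows that freeness and properness need only be checked on $U$.

\begin{proof}[Proof of the first theorem of the Introduction]
Clearly (a) implies (b). If (b) holds, Proposition~\ref{prop:half}, Theorem~\ref{thm:definite} with $\fn_\pm=0$, and Lemma~\ref{lem:models}(iii) give (c), with $G=Q_+\times_MQ_-$. If (c) holds, Lemma~\ref{lem:models} and Proposition~\ref{prop:wang} give (a).
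\end{proof}

Only the blocks (E1) survive on the universal cover of a compact manifold.

\begin{corollary}
In Theorem~\ref{thm:definite}, suppose that the automorphisms of $(E,V_\pm,D)$ act cocompactly on $M$, where $D$ is the flat connection. Then $\fg=\fu$.
\end{corollary}

\begin{proof}
An automorphism $\gamma$ maps $Q$ to $Qo$ for some $o\in O(W_+)\times O(W_-)$. The diffeomorphism $q\mapsto\gamma(q)o^{-1}$ of $Q$ sends $X_u$ to $X_{ou}$. These diffeomorphisms form a group that contains $K$ and acts cocompactly on $Q=G$. It preserves inner products on $\fa_\pm$, hence on $\rho(\fd_\pm)$ by \eqref{eq:generate}. So it preserves a left-invariant and a right-invariant Riemannian metric on $G$. By cocompactness these two metrics are uniformly equivalent, which means that $\Ad(G)$ is bounded.
\end{proof}

\section{On biquotients}\label{sect:biquotients}

We first identify the base $N=K_-\backslash U/K_+$ of the vector bundle in Theorem~\ref{thm:definite}. Biquotients and their anomalies were defined in the Introduction.

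\begin{lemma}\label{lem:base}
Let $M$ be 1-connected, with a structure as in Theorem~\ref{thm:definite}. Then $N$ is diffeomorphic to the product of some $\R^m$ and a compact biquotient with positive semidefinite anomaly. The anomaly is zero if $E$ is exact. If $m>0$, then $\fu$ has a nonzero central element orthogonal to both $p_\pm\fk_\pm$.
\end{lemma}

\begin{proof}
Let $C$, $L$ and $\hat L$ be the 1-connected groups of $\fc$, $\fl$ and $\fl\oplus\fn_+$. Let $j_+:\hat L\to C$ integrate $\iota_+$, and let $j_-:\hat L\to L\to C$ integrate the $\fc$-component of $\iota_-$. Then $j_+^*\kappa\ge j_-^*\kappa$, with equality if $\fn_\pm=0$.

Since $N$ is 1-connected, the fibration $C\times L\to U\to N$ has connected fibres. They are the orbits of the universal cover $\hat L\times L$ of $K$. As $K$ acts freely on $U$, an element with a fixed point is trivial in $K$. It therefore acts on $C\times L$ by a central translation, and hence trivially. Restricting to the slice $C\times\{1\}$ shows that $N$ is the quotient of $C$ by the action $c\cdot l=j_-(l)^{-1}c\,j_+(l)$ of $\hat L$, which is free modulo its kernel.

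Write $C=C_0\times Z$, with $C_0$ compact semisimple and $Z$ a vector group. The action on $Z$ is by translations, through a homomorphism $\chi:\hat L\to Z$. Its image is a linear subspace, so its kernel $L_0$ is connected, and
\[
N\cong(C_0/L_0)\times(\im\chi)^\perp.
\]
The $L_0$-orbits in $C_0$ are closed, so $L_0$ is compact modulo the kernel of its action. Since $C_0$ has finite centre, the image of $L_0$ in $C_0\times C_0$ is compact. On $L_0$ the $Z$-components of $j_\pm$ agree, so they do not contribute to the anomaly.

Finally, given $0\ne z\in(\im\chi)^\perp$, define $y\in\fl$ by $\ip yx=\ip z{j_-x}$ for $x\in\fl$. Then $(z,y)\in\fc\oplus\ol\fl$ is central and orthogonal to both $p_\pm\fk_\pm$.
\end{proof}

In particular, every manifold in the first part of Theorem~\ref{thm:definite} is diffeomorphic to a vector bundle over a compact biquotient.

\begin{theorem}\label{thm:biquotient}
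A compact 1-connected manifold carries a transitive Courant algebroid with a definite generalized metric and a flat generalized Levi-Civita connection if and only if it is diffeomorphic to a biquotient with positive semidefinite anomaly. The algebroid can be taken exact if and only if the anomaly can be taken zero.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:definite} and Lemma~\ref{lem:base}, because compactness forces $\fq=0$ and $m=0$.

For sufficiency we add a negative copy of $L$, a standard device for gauged Wess--Zumino--Witten models (see, e.g., \cite[Sect.~2.2]{Or}). Let $C\bq L$ have anomaly $\nu\ge0$. If $j_+x=0$ then $j_-x=0$, so $\fl$ is Euclidean for $j_+^*\kappa$. Put
\[
\fg=\fc\oplus\ol\fl,\qquad\fn_+=0,\qquad\fn_-=(\fl/\ker\nu,\nu),\qquad\iota_+=j_+,\qquad\iota_-=(j_-,\mathrm{pr}).
\]
The kernel $Z\subseteq L$ of the action on $C$ is finite. The two maps $(j_\pm,\mathrm{id}):L\to C\times L$ agree on $Z$ and send it into the centre. Let $G=(C\times L)/Z$, and let $K_\pm\cong L/Z$ be the two images of $L$. Using the slice $C\times\{1\}$, we see that $K$ acts freely with quotient $C\bq L$. Theorem~\ref{thm:definite} now applies.
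\end{proof}

\begin{example}
The Gromoll--Meyer exotic 7-sphere \cite{GM} is $Sp(2)\bq Sp(1)$, with $j_+(l)=\operatorname{diag}(l,l)$ and $j_-(l)=\operatorname{diag}(l,1)$. Here $j_+^*\kappa=2j_-^*\kappa$, so the anomaly is positive. The sphere thus carries a flat Levi-Civita connection on a transitive Courant algebroid of rank $17$.
\end{example}

\begin{example}\label{ex:s2s3}
Let $r>s\ge1$ be coprime, and let $\kappa_0$ be a bi-invariant Riemannian metric on $SU(2)\supset U(1)$. Take $G=SU(2)\times SU(2)\times U(1)$ and
\[
\kappa=r^{-2}\kappa_0\oplus s^{-2}\kappa_0\oplus(-\kappa_0),\qquad K_+=\{(z^r,1,z)\},\qquad K_-=\{(1,z^s,z)\}.
\]
The action is free, and we obtain an exact example. It is homogeneous under $SU(2)^2$, with isotropy group $\{(z^r,z^s)\}$. These homogeneous spaces are diffeomorphic to $\Sbb^2\times\Sbb^3$, and Podest\`a and Raffero \cite{PR} found Bismut Ricci-flat structures on them.

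The metric is irreducible. Otherwise it would have a three-dimensional de Rham factor, on which $SU(2)^2$ acts transitively, and the isotropy circle would lie in a three-dimensional subgroup. But the three-dimensional subalgebras are the two factors and the conjugates of the diagonal, and none is tangent to this circle. By Corollary~\ref{cor:cigar} below, $H\ne0$. So $(M,g,H)$ satisfies all the hypotheses of the main theorem of \cite{CPR} except the one on the connection, and $M$ is not a Lie group.
\end{example}

\begin{example}
Let $S$ be a connected noncompact simple Lie group with trivial centre, Killing form $\beta$ and maximal compact subgroup $L$. Take $G=S\times L\times L$ with $\kappa=\beta\oplus(-\beta)\oplus(-\beta)$, and $K_+=\{(l,l,1)\}$, $K_-=\{(l,1,l)\}$. This gives a complete exact example on the manifold $S$. By Lemma~\ref{lem:holmodel}, both Bismut connections have holonomy group $L$.
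\end{example}

\begin{example}\label{ex:cigar}
Let $G=\widetilde{SL}(2,\R)\times\R$, with $\kappa$ the sum of $2\operatorname{tr}(xy)$ and $dt^2$. Put
\[
J=\tfrac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad I=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K_\pm=\{(e^{sJ},\pm s):s\in\R\}.
\]
Then $K$ is simply transitive on $U$, so $M\cong\R^2$. In the coordinates $(e^{\phi J}e^{rI}e^{\psi J},t)$,
\[
\kappa=dr^2-d\phi^2-d\psi^2-2\cosh r\,d\phi\,d\psi+dt^2.
\]
The functions $r$ and $\theta=\frac12(\phi-\psi+t)$ are $K$-invariant. Evaluating $\kappa^{-1}$ on their differentials gives $g=dr^2+4\tanh^2(r/2)\,d\theta^2$. This is Hamilton's cigar \cite{Ha}, in Witten's description as a coset model \cite{Wi}.
\end{example}

We finish with the case $H=0$, where the cigar is the only new building block.

\begin{corollary}\label{cor:cigar}
Let $(M,g)$ be a 1-connected complete Riemannian manifold and $H=0$. Then $\Tbb M$ admits a flat generalized Levi-Civita connection if and only if $(M,g)$ is a product of a Euclidean space and rescaled cigars.
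\end{corollary}

\begin{proof}
By \eqref{eq:classical} and Theorem~\ref{thm:structure}, the condition is that $R^g(X,Y)=(\nabla^g_YB)_X$ have a solution $B$. Solutions on the factors of a product can be added, and a solution on a product can be restricted and projected to each factor. By de Rham's theorem and Example~\ref{ex:cigar}, it remains to show that an irreducible nonflat $M$ with a solution is a cigar. In Theorem~\ref{thm:definite}, $K_+$ is then the Riemannian holonomy group. It acts irreducibly on
\[
W_+=\fu^\perp\oplus(\fc\cap(\iota_+\fl)^\perp),
\]
so one of the two summands vanishes.

Suppose that $\fu^\perp=0$. A nonzero central element orthogonal to both $\fk_\pm$ would have positive norm and give a fixed vector in $W_+$. So $M$ is compact, by Lemma~\ref{lem:base}. The trace of the equation for $B$ reads $\operatorname{Ric}=\nabla^g\alpha$ for a 1-form $\alpha$, which is closed and hence exact. Thus $g$ is a compact steady gradient Ricci soliton, and so it is Ricci-flat \cite{Ha}. Then $R^g$ is divergence-free. Integrating the equation against $R^g$ by parts gives $\int|R^g|^2=0$, a contradiction.

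Hence $\fc=\iota_+\fl$. Since $\fk_+\cap\fk_-=0$, the orthogonal automorphism $\iota_+^{-1}\iota_-$ of $\fl$ fixes no nonzero vector. A nonzero semisimple Lie algebra has no such automorphism \cite{BM}, so $\fl$ is abelian. Irreducibility and effectiveness give $n=2$ and $\dim\fl=1$. Thus $\fg$ is $\mathfrak{sl}(2,\R)\oplus\R$ or the four-dimensional oscillator algebra, and $\fk_\pm$ are the two null lines of $\fu$. In the oscillator algebra one of these lines is central, which contradicts effectiveness. So the data are those of Example~\ref{ex:cigar}, up to scale and covering. As $M$ is 1-connected, it is the quotient of the universal cover of $G$ by the two null subgroups, that is, a cigar.
\end{proof}

\appendix
\section{Quadratic Lie algebras}\label{app}

The argument below is an instance of the double extension method of Medina and Revoy \cite{MR}.

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
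A simple ideal is complementary and orthogonal to its centralizer, so it splits off orthogonally. The same holds for a non-null central line. Splitting off all of these leaves a summand $\fr$ with no simple ideals and with isotropic centre. The projections of a compactly embedded subalgebra to the summands are compactly embedded. So a maximal one, $\fu$, is the sum of its projections, and we may treat each summand separately. The compact simple summands and the central lines give (E1).

In a noncompact simple summand, $\fu$ is the compact part of a Cartan decomposition. If the summand is absolutely simple, its form is a multiple of the Killing form. Otherwise it is a complex Lie algebra, its form has split signature, and $\dim\fu=\dim\fu^\perp$. In both cases $\fu^\perp$ is positive definite if and only if $\fu$ is negative definite. This is (E2).

Now work inside $\fr$, and let $\fj$ be a maximal isotropic ideal. Invariance of the form gives $[\fj,\fj^\perp]=0$. Every $\fr$-submodule $I$ of $\fj^\perp/\fj$ is nondegenerate, since the preimage of $I\cap I^\perp$ is an isotropic ideal. So $\fj^\perp/\fj$ is a direct sum of minimal ideals of $\fr/\fj$, each abelian or simple. The preimage of a simple one would be a central extension of it, whose derived algebra would be a simple ideal of $\fr$. Hence $[\fj^\perp,\fj^\perp]\subseteq\fj$, and $\fj^\perp$ is a nilpotent ideal.

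As $\fu^\perp$ is definite, $\fj\cap\fu^\perp=0$, that is, $\fu+\fj^\perp=\fr$. The elements of $\fu\cap\fj^\perp$ act both semisimply and nilpotently, so they are central. Let $\fh$ be an ideal of $\fu$ complementary to $\fu\cap\fj^\perp$. Then $\fr=\fh\ltimes\fj^\perp$, and the form identifies $\fj$ with $\fh^*$. With $V=(\fh+\fj)^\perp$ and $\beta$ the restriction of the form to $\fh$, we get $\fr=\fh\oplus V\oplus\fh^*$. By invariance the brackets are those of (E3). The space $V^\fh$ is central, and it is nondegenerate because $\fh$ acts semisimply. So it vanishes. By maximality $\fu=\fh\oplus(\fh^*)^\fh$, and therefore
\[
\fu^\perp=\{x+v-\beta(x,\cdot):x\in[\fh,\fh],\ v\in V\}.
\]
On this space the quadratic form is $\ip vv-\beta(x,x)$. It is positive definite exactly under the sign conditions of (E3). This proves (i). It also proves the first claim of (ii), since $\fu$ is visibly compactly embedded in each elementary algebra.

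For the last claim, suppose first that $G$ is 1-connected, so that we may treat one summand at a time. For (E2) the claim is the Cartan decomposition. For (E3), $G$ is the semidirect product of the group of $\fh$ with the nilpotent group $\exp(V\oplus\fh^*)$, and $(\fh^*)^\fh$ is a central complement of $\fq$ in $V\oplus\fh^*$, which gives the claim. If $u\exp y$ is central in $G$, then by uniqueness $y$ is fixed by $U$, so $y=0$. Hence the centre lies in $U$, and the diffeomorphism descends to every quotient by a discrete central subgroup.
\end{proof}

\end{document}
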